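# A short proof of the error bound for sketching matrices with a shared column space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasa, Kim and Lee proved a uniform error bound for a convex program that recovers a matrix from noisy block-wise Gaussian measurements. Their proof uses tensor norms of Banach spaces, entropy estimates and chaining for chaos processes. We give a short proof whose only probabilistic inputs are Gaussian concentration and the expected norm of a Gaussian matrix. It also removes a factor $N(\ln K)^3$ under the square root, needs no condition on the sample size, and gives an explicit constant.

## 1. The result

### Setting

Write $X\in\mathbb R^{M\times NK}$ as $[X_1\ \cdots\ X_K]$, with blocks of size $M\times N$. We use $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_F$, $\|\cdot\|_{\rm op}$, $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms. The "dollar norm" of [1] is

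$$
\|X\|_{\rm fac}=\inf\Big\{\|U\|_F\max_k\|V_k\|_F:\ X_k=UV_k^{\top}\text{ for all }k\Big\},
$$

where the inner dimension is arbitrary. For $\alpha,\beta>0$, let

$$
\kappa=\kappa(\alpha,\beta)=\Big\{X:\ \max_k\|X_k\|_F\le\alpha,\ \ \|X\|_{\rm fac}\le\beta\Big\}.
$$

There are $n=LK$ measurements, indexed by $i=(l,k)\in[L]\times[K]$:

$$
y_i=s_i(X)+w_i,\qquad s_i(X)=\langle B_{lk},X_k\rangle .
$$

The $B_{lk}$ are independent $M\times N$ matrices with i.i.d. $\mathcal N(0,1)$ entries. The noise $w\sim\mathcal N(0,\sigma^2I_n)$ is independent of them. The estimate $\widehat X$ is any minimizer of $|y-s(X')|$ over $X'\in\kappa$.

### Previous results

The main theorem of Srinivasa, Kim and Lee [1, Theorem 1] states the following. If $L\ge C(\beta/\alpha)^2N(N+M/K)(\ln K)^3$, then with probability at least $1-\zeta$, for all $X\in\kappa$,

$$
\|\widehat X-X\|_F^2\lesssim K\alpha^2\Big(1\vee\frac\sigma\alpha\Big)
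\sqrt{\frac{(\beta/\alpha)^2(M+NK)\,N(\ln K)^3+\ln(1/\zeta)}{LK}}. \tag{1}
$$

To my knowledge, this is the best previous bound for general $N$, and [1] contains its only previous proof. That proof has five stages:

1. It compares $\|\cdot\|_{\rm fac}$ with a projective tensor norm, using 2-summing operators and the little Grothendieck theorem. This introduces the extra $N$.
2. It reduces the projective tensor product to a quotient of an $\ell_1$ space, by embeddings and duality.
3. It bounds an entropy integral by the Maurey–Carl method. This introduces the logarithms.
4. It applies the chaos theorem of Krahmer, Mendelson and Rauhut [4].
5. It treats the noise separately, by Gaussian concentration and Dudley's inequality.

The case $N=1$ was treated earlier in [2, 3], also with logarithmic losses. The proof in [3] likewise uses tensor norms and entropy estimates. Boursier, Konobeev and Flammarion [5] analyze a different, trace-norm penalized estimator for $N=1$ by covering arguments.

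### What is new

**Theorem 1.** Let $M,N,K,L\ge1$, $\alpha,\beta>0$, $\sigma\ge0$ and $0<\zeta<1$. With probability at least $1-\zeta$, simultaneously for all $X\in\kappa$ and all minimizers $\widehat X$,

$$
\|\widehat X-X\|_F^2\le 128\,K\alpha^2\Big(1\vee\frac\sigma\alpha\Big)
\sqrt{\frac{(\beta/\alpha)^2(M+NK)+\ln(1/\zeta)}{LK}}. \tag{2}
$$

For $K\ge2$ we have $N(\ln K)^3>1/4$. Hence (2) implies (1), with constant $256$ and for every $L$.

The restriction $K\ge2$ is implicit in [1], since (1) is false when $\ln K=0$. To see this, take $K=N=\alpha=\beta=1$ and $M>L$. Some unit vector $X$ has $s(X)=0$, so $X$ and $-X$ give the same data and one of them has error at least $1$. Yet the right side of (1) tends to $0$ as $L\to\infty$. Theorem 1 holds for $K=1$ as well.

The new proof replaces the five stages by two observations. First, after truncation, the quadratic term and the noise term together form a single Lipschitz supremum. Second, rescaling the blocks of a matrix in $\kappa$ by a unit vector puts it in a nuclear-norm ball. The mean of the supremum is then controlled by the norm of one Gaussian matrix.

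The individual techniques are classical. Lemma 1 below merges symmetrization with the Ledoux–Talagrand contraction principle [6], using the one-coordinate argument found in Meir and Zhang [7]. We prove it in full. Bounding a quadratic process only from below, by discarding its large values, is the idea behind the small-ball method [8]. Rademacher averages were used in related bounded settings by Maurer and Pontil [9] and by Cai and Zhou [10].

## 2. The proof

We use the elementary inequalities $\langle G,Y\rangle\le\|G\|_{\rm op}\|Y\|_*$ and $\|PQ\|_*\le\|P\|_F\|Q\|_F$, and two textbook facts.

**(G1)** If $g$ is a standard Gaussian vector and $f$ is $a$-Lipschitz, then $f(g)\le\mathbb Ef(g)+a\sqrt{2t}$ with probability at least $1-e^{-t}$, for each $t>0$ [11, Theorem 5.6].

**(G2)** A $p\times q$ matrix $G$ with i.i.d. $\mathcal N(0,1)$ entries satisfies $\mathbb E\|G\|_{\rm op}\le\sqrt p+\sqrt q$ [12, Theorem 7.3.1].

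### 2.1 The constraint set

For $d\in\mathbb R^K$, write $d\cdot Z=[d_1Z_1\ \cdots\ d_KZ_K]$. Every $Z\in\kappa-\kappa$ satisfies

$$
\|d\cdot Z\|_F\le2\alpha|d|,\qquad \|d\cdot Z\|_*\le2\beta|d|. \tag{3}
$$

The first bound holds because $\|Z_k\|_F\le2\alpha$. For the second, suppose $X_k=UV_k^\top$ for all $k$. Then $d\cdot X=U[d_1V_1^\top\ \cdots\ d_KV_K^\top]$, so

$$
\|d\cdot X\|_*\le|d|\,\|U\|_F\max_k\|V_k\|_F .
$$

Take the infimum over factorizations and apply the triangle inequality.

### 2.2 A deviation bound

Let $T\subset\mathbb R^{M\times NK}$ be nonempty and bounded. Let $\varphi_i:\mathbb R\to\mathbb R$ be fixed $\lambda_i$-Lipschitz functions, and put

$$
F=\sup_{Z\in T}\sum_i\Big(\varphi_i(s_i(Z))-\mathbb E\varphi_i(s_i(Z))\Big).
$$

**Lemma 1.** $\displaystyle \mathbb EF\le2\,\mathbb E\sup_{Z\in T}\sum_i\lambda_is_i(Z)$.

*Proof.* We replace the summands of $F$, one at a time, by $2\lambda_is_i(Z)$, and show that the expected supremum never decreases.

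Fix $i$ and condition on all $B_j$ with $j\ne i$. The other summands, replaced or not, add up to a fixed bounded function $h$ on $T$. Drop the index $i$, and regard $h$, $s$ and $\mathbb E\varphi(s)$ as functions of $Z$. Then

$$
\begin{aligned}
2\,\mathbb E\sup\big(h+\varphi(s)-\mathbb E\varphi(s)\big)
&\le\mathbb E\sup\big(h+2\varphi(s)\big)+\sup\big(h-2\,\mathbb E\varphi(s)\big)\\
&\le\mathbb E\Big[\sup\big(h+2\varphi(s)\big)+\sup\big(h-2\varphi(s)\big)\Big]\\
&\le\mathbb E\sup_{Z,Z'}\Big[h(Z)+h(Z')+2\lambda\,|s(Z)-s(Z')|\Big]\\
&=\mathbb E\Big[\sup(h+2\lambda s)+\sup(h-2\lambda s)\Big]\\
&=2\,\mathbb E\sup(h+2\lambda s).
\end{aligned}
$$

The three inequalities use subadditivity of the supremum, Jensen's inequality and the Lipschitz property. The absolute value can then be dropped because $Z$ and $Z'$ may be exchanged. The last step holds because $B_i$ and $-B_i$ have the same law. ∎

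**Lemma 2.** Put $d_k=(\sum_l\lambda_{lk}^2)^{1/2}$. Suppose that $\|d\cdot Z\|_F\le a$ and $\|d\cdot Z\|_*\le b$ for all $Z\in T$. Then for each $t>0$, with probability at least $1-e^{-t}$,

$$
F\le2b\big(\sqrt M+\sqrt{NK}\big)+a\sqrt{2t}.
$$

*Proof.* The matrix with blocks $\sum_l\lambda_{lk}B_{lk}$ has the law of $d\cdot G$, where $G$ is a standard Gaussian $M\times NK$ matrix. By Lemma 1 and (G2),

$$
\mathbb EF\le2\,\mathbb E\sup_{Z\in T}\langle G,d\cdot Z\rangle\le2b\,\mathbb E\|G\|_{\rm op}\le2b\big(\sqrt M+\sqrt{NK}\big).
$$

Now change each $B_{lk}$ to $B_{lk}+H_{lk}$. For each $Z\in T$, the sum defining $F$ changes by at most

$$
\sum_{l,k}\lambda_{lk}\|Z_k\|_F\|H_{lk}\|_F\le\|d\cdot Z\|_F\Big(\sum_{l,k}\|H_{lk}\|_F^2\Big)^{1/2}.
$$

So $F$ is an $a$-Lipschitz function of the Gaussian entries, and (G1) applies. ∎

### 2.3 Proof of Theorem 1

Put $t=\ln(2/\zeta)$ and

$$
D=4\beta\big(\sqrt M+\sqrt{NK}\big)+2\alpha\sqrt{2t}. \tag{4}
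$$

Condition on $w$, and define $F$ using

$$
T=\kappa-\kappa,\qquad \varphi_i(x)=2w_ix-\min(x^2,4\alpha^2).
$$

**Step 1: $F$ bounds the error for every $X$.** Let $X\in\kappa$ and $Z=\widehat X-X\in T$. Optimality of $\widehat X$ gives $|w-s(Z)|\le|w|$, that is,

$$
|s(Z)|^2\le2\langle w,s(Z)\rangle. \tag{5}
$$

Hence $\sum_i\varphi_i(s_i(Z))\ge0$.

We next bound the centering term of $F$, which is a deterministic function on $T$. For fixed $Y\in T$, the variable $s_{lk}(Y)$ has the law of $vg$, where $g\sim\mathcal N(0,1)$ and $v=\|Y_k\|_F\le2\alpha$. Since $\mathbb E\min(g^2,1)=1-\sqrt{2/(\pi e)}>1/2$,

$$
-\mathbb E\varphi_{lk}(s_{lk}(Y))=\mathbb E\min(v^2g^2,4\alpha^2)\ge v^2\,\mathbb E\min(g^2,1)\ge\tfrac12\|Y_k\|_F^2 .
$$

Summing over $l,k$ and evaluating at $Y=Z$ gives

$$
\tfrac L2\|Z\|_F^2\le F .
$$

**Step 2: bounding $F$.** The function $\varphi_i$ is Lipschitz with constant $\lambda_i=2|w_i|+4\alpha$, so $|d|=|\lambda|\le2|w|+4\alpha\sqrt n$. By (3), Lemma 2 applies with $a=2\alpha|d|$ and $b=2\beta|d|$, and it gives $F\le|d|D$. Thus, with probability at least $1-e^{-t}$, for all $X\in\kappa$,

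$$
\|\widehat X-X\|_F^2\le\frac{4D}{L}\big(|w|+2\alpha\sqrt n\big).
$$

**Step 3: the noise and the constants.** If $2t\le n$, then (G1) gives $|w|\le\sigma(\sqrt n+\sqrt{2t})\le2\sigma\sqrt n$ with probability at least $1-e^{-t}$. So with probability at least $1-\zeta$, for all $X\in\kappa$,

$$
\|\widehat X-X\|_F^2\le8(\alpha+\sigma)D\sqrt{K/L}. \tag{6}
$$

If $2t>n$, then (6) always holds, because its left side is at most $4K\alpha^2$ and its right side exceeds $16K\alpha^2$.

Suppose $\alpha\le\beta$, so that $\alpha^2\ln2\le\frac12\beta^2(M+NK)$. By Cauchy–Schwarz,

$$
D^2\le40\big(\beta^2(M+NK)+\alpha^2t\big)\le64\big(\beta^2(M+NK)+\alpha^2\ln(1/\zeta)\big).
$$

Then (6) yields

$$
\|\widehat X-X\|_F^2\le128\,(\alpha\vee\sigma)\sqrt{K/L}\,\sqrt{\beta^2(M+NK)+\alpha^2\ln(1/\zeta)},
$$

which is (2).

If $\alpha>\beta$, then $\kappa(\alpha,\beta)=\kappa(\beta,\beta)$, because $\|UV_k^\top\|_F\le\|U\|_F\|V_k\|_F$. The last displayed bound increases with $\alpha$, so this case follows from the case $\alpha=\beta$. ∎

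## 3. A complement: a faster rate at low noise

This section is not needed for Theorem 1. The bounds (1) and (2) stop improving once $\sigma<\alpha$, whereas the errors in the experiments of [1] continue to decrease with the noise. Lemma 2 also gives a bound with that behavior. The use of absolute values below follows Plan and Vershynin [13].

**Theorem 2.** Let $t>0$, let $D$ be as in (4), and let $w$ be any noise vector independent of the $B_{lk}$. With probability at least $1-2e^{-t}$, for all $X\in\kappa$ and all minimizers $\widehat X$,

$$
\|\widehat X-X\|_F^2\le\frac\pi L\big(D^2+2|w|D\big).
$$

*Proof.* Condition on $w$ and apply Lemma 2 twice. Each application fails with probability at most $e^{-t}$.

First take $T=\kappa-\kappa$ and $\varphi_i(x)=w_ix$. By (3), we get $\langle w,s(Z)\rangle\le|w|D$ for all $Z\in T$. By (5), the error $Z=\widehat X-X$ therefore satisfies $|s(Z)|^2\le2|w|D$.

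Next take $T=\{Y:\|Y\|_F\le2\alpha,\ \|Y\|_*\le2\beta\}$ and $\varphi_i(x)=-|x|$, so that every $d_k=\sqrt L$. We get, for all $Y\in T$,

$$
\sqrt{2/\pi}\,L\sum_k\|Y_k\|_F\le\sum_i|s_i(Y)|+\sqrt L\,D .
$$

We may assume $Z\ne0$. Put $u_k=\|Z_k\|_F/\|Z\|_F$ and $Y=u\cdot Z$. Since $|u|=1$, (3) shows that $Y\in T$. Moreover $\sum_k\|Y_k\|_F=\|Z\|_F$, and Cauchy–Schwarz gives $\sum_i|s_i(Y)|\le\sqrt L\,|s(Z)|$. Hence

$$
\sqrt{2L/\pi}\,\|Z\|_F\le|s(Z)|+D\le\sqrt{2|w|D}+D .
$$

Square this and use $(x+y)^2\le2x^2+2y^2$. ∎

For Gaussian noise at a fixed confidence level, the squared error is therefore at most a constant times

$$
\frac{\beta^2(M+NK)}{L}+\sigma\beta\sqrt{\frac{K(M+NK)}{L}} .
$$

Without noise this bound decays like $1/L$, compared with $1/\sqrt L$ in (1).
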